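\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Question}{Question}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\baselineskip=16pt

\title[Universality for the $\kappa$ ring]
{Universality for the $\kappa$ ring of curves of compact type
via the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Pandharipande's theorem that the relations
among $\kappa$ classes in genus 0 hold on the moduli of curves of compact
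type in every genus. One relation is attached to each sufficiently long
partition by counting the zeros of a logarithmic differential. The
resulting system is triangular, so its rank is evident. Virtual classes
and localization are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$\kappa$ classes}
We work over $\com$, and all Chow groups have rational coefficients.
For $2g-2+n>0$, let
$$M_{g,n}^c\subset \overline{M}_{g,n}$$
be the open set of stable curves of compact type, those whose dual graph
is a tree. In genus 0, the two spaces agree. Forgetting the last
marking gives a proper map
$\epsilon: M^c_{g,n+1}\rarr M^c_{g,n}$.
With $\psi_{n+1}$ the cotangent line class at that marking, set
$$\kappa_i=\epsilon_*(\psi_{n+1}^{i+1})\ \in A^i(M_{g,n}^c)\ .$$
These classes generate a graded subalgebra
$\kappa^*(M_{g,n}^c)\subset A^*(M_{g,n}^c)$.

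\subsection{Universality}
Grade the ring $\Q[x_1,x_2,x_3,\ldots]$ by $\deg x_i=i$.
Our purpose is to give a simple proof of the main result of
\cite{kap2}, published in \cite{kap}.

\begin{Theorem}[Pandharipande]\label{main}
Let $n\geq 3$, and let $f\in \Q[x_1,x_2,x_3,\ldots]$ be a homogeneous
polynomial with $f(\kappa_i)=0$ in $\kappa^*(M_{0,n}^c)$. Then, for every
$g$ with $0\leq 2g\leq n$,
$$f(\kappa_i)=0\ \in \kappa^*(M_{g,n-2g}^c)\ .$$
\end{Theorem}

\subsection{Relations}
Write $P(d)$ for the set of partitions of $d$ and $P(d,k)$ for the
subset of those of length at most $k$. For
$\bp=(p_1,\ldots,p_\ell)\in P(d)$, let
$$x_\bp=x_{p_1}\cdots x_{p_\ell}\ ,\ \ \ \
\kappa_\bp=\kappa_{p_1}\cdots\kappa_{p_\ell}\ .$$
Theorem \ref{main} follows quickly from the next result.

\begin{Theorem}\label{rel}
For each partition $\bp\in P(d)$ of length $\ell>0$, there is a
homogeneous polynomial $R_\bp$ of degree $d$, independent of $g$ and $n$,
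satisfying
\begin{enumerate}
\item[(i)] $R_\bp=\prod_{i=1}^\ell (p_i+1)!\cdot x_\bp\ +$
terms with fewer than $\ell$ factors,
\item[(ii)] $R_\bp(\kappa_i)=0\in A^d(M_{g,n}^c)$ whenever
$d+\ell>2g-2+n$.
\end{enumerate}
\end{Theorem}

The first examples are
\begin{align*}
R_{(d)}&=(d+1)!\, x_d\ , & R_{(1,1)}&=4(x_1^2-5x_2)\ ,\\
R_{(2,1)}&=12(x_2x_1-9x_3)\ , &
R_{(1,1,1)}&=8(x_1^3-15x_2x_1+74x_3)\ .
\end{align*}

The inequality in (ii) has a plain meaning. On a nonsingular
$n$-pointed curve, a nonzero logarithmic differential has $2g-2+n$ zeros.
If $d+\ell>2g-2+n$, it cannot vanish to orders $p_1+1,\ldots,p_\ell+1$ at
$\ell$ points. The class $R_\bp(\kappa_i)$ is the push-forward of the
Euler class of the corresponding bundle of jets.

On a reducible curve, a differential may vanish on a whole component,
and the count fails. Such a differential vanishes at a node, where the
dualizing sheaf is trivial. If vanishing at a node always imposed a
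nontrivial linear condition, the offending differentials would lie on a
divisor of class zero and could be ignored. By the residue theorem, however, the
condition is empty when one side of the node carries no poles. We
restore the condition by twisting with a line bundle of multidegree 0.
The twists for which this fails form abelian subschemes of the Jacobian
over the boundary, and their normal bundles have Euler class zero.

\subsection{Earlier work}
The proof in \cite{kap2} finds relations by virtual localization on the
moduli of stable maps to $\mathbb{P}^1$. Their rank is then computed by
factoring a matrix indexed by partitions, with the help of results of
\cite{FP} and a Gromov-Witten calculation. We know of no other proof in the
literature. Pixton's closed form for the relations, described in
\cite[Section D]{survey}, and Setayesh's product rule \cite{Set} are
both derived using Theorem \ref{main}.

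The outer frame of our argument is Pandharipande's: produce enough
relations depending only on $2g-2+n$, and compare with a lower bound in
genus 0. The evaluation of differentials on a divisor of large degree is
Faber's method \cite{Faber} for finding relations on the moduli of
nonsingular curves, and formula \eqref{jet} below comes from his Chern
roots. The calculus of light markings (Lemma \ref{push}) is taken from
\cite{MOP,kap1}, and the genus 0 bound (Lemma \ref{indep}) from
\cite{kap1}. Both have short proofs, which we include.

What is new here is the vanishing of the Euler class over all curves of
compact type (Theorem \ref{van}), its proof via the Jacobian, and the
triangular relations which result. Besides basic facts about moduli of
curves, Jacobians, and intersection theory on Deligne-Mumford stacks
\cite{Ful,Kr}, we use only van der Geer's vanishing of the top Hodge
class, recalled in \eqref{lam}. That vanishing also serves to discard
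loci in \cite{kap1,kap2}.

\section{$\kappa$ and jets}

\subsection{Light markings}
For $2g-2+n>0$, let $M^c_{g,n|\ell}$ be the moduli space of genus $g$
nodal curves of compact type with nonsingular markings
$$(C,\ y_1,\ldots,y_n,\ z_1,\ldots,z_\ell)\ .$$
The {\em light} markings $z_j$ may coincide with each other, no other
coincidences are allowed, and
$\omega_C(\sum y_i+t\sum z_j)$ must be ample for all rational $t>0$.
The space $M^c_{g,n|\ell}$ is open in one of Hassett's spaces \cite{Has}
and is a nonsingular irreducible Deligne-Mumford stack. We have
$M^c_{g,n|1}=M^c_{g,n+1}$. The maps which forget light markings, such as
$$\epsilon: M^c_{g,n|\ell}\rarr M^c_{g,n}\ ,$$
are proper.

Let $\pi:U\rarr M^c_{g,n|\ell}$ be the universal curve, with relative
dualizing sheaf $\omega$, and let $\omega_{\log}=\omega(y_1+\ldots+y_n)$.
Define
$$\hpsi_i=c_1(z_i^*\omega_{\log})=-c_1(z_i^*\oh(z_i))\ ,\ \ \ \
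D_{ij}=c_1(z_i^*\oh(z_j))\ \ \text{for } i\neq j\ .$$
The {\em diagonal} $D_{ij}$ is the class of the divisor $z_i=z_j$, a copy
of $M^c_{g,n|\ell-1}$. When some light markings are forgotten, no
component carrying one of the remaining light markings is contracted.
Hence $\hpsi_i$ and $D_{ij}$ are compatible with pull-back along these
forgetful maps.

A monomial in the $\hpsi_i$ and $D_{ij}$ determines a graph with
vertices $1,\ldots,\ell$ and an edge for each diagonal factor. For a
connected component $I\subset\{1,\ldots,\ell\}$, let $b_I$ be the number
of factors of the monomial with indices in $I$.

\begin{Lemma}\label{push}
The push-forward of the monomial by $\epsilon$ is
$\pm\prod_I\kappa_{b_I-|I|}$, where $\kappa_{-1}=0$ and the sign is
independent of $g$ and $n$. The sign is $+$ if no diagonals occur.
\end{Lemma}

\begin{proof}
The $\ell$ maps to $M^c_{g,n|1}$ define a proper birational morphism from
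$M^c_{g,n|\ell}$ to the $\ell$-fold fiber power of $M^c_{g,n+1}$ over
$M^c_{g,n}$. Since $\hpsi_i$ is pulled back from the $i^{th}$ factor,
$$\epsilon_*\big(\hpsi_1^{k_1+1}\cdots\hpsi_\ell^{k_\ell+1}\big)
=\kappa_{k_1}\cdots\kappa_{k_\ell}\ .$$
For a general monomial, choose a spanning tree in each component $I$.
The chosen diagonals cut out a copy of the moduli space with one light
marking for each $I$. There, each of the remaining $b_I-|I|+1$ factors
with indices in $I$ restricts to $\hpsi_I$ or, if it is a diagonal, to
$-\hpsi_I$. The first case now applies.
\end{proof}

\subsection{Jet classes}
Let $Z\subset U$ be a sum of light markings, with repetitions allowed.
For a line bundle $N$ on $U$, we write $N|_Z$ for the vector bundle
$\pi_*(N\otimes\oh_Z)$ of rank $\deg Z$. Let $\e$ denote the Euler (top
Chern) class. The exact sequence
$$0\rarr N(-Z)|_{Z'}\rarr N|_{Z+Z'}\rarr N|_Z\rarr 0$$
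gives
\begin{equation}\label{mult}
\e(N|_{Z+Z'})=\e(N|_Z)\cdot\e(N(-Z)|_{Z'})\ .
\end{equation}

For a vector $\ba=(a_1,\ldots,a_\ell)$ of non-negative integers with sum
$|\ba|$, let
$$Z_\ba=a_1z_1+\ldots+a_\ell z_\ell\ ,\ \ \ \
E(\ba)=\e(\omega_{\log}|_{Z_\ba})\ \in A^{|\ba|}(M^c_{g,n|\ell})\ .$$
Adding the points of $Z_\ba$ one at a time in \eqref{mult}, we find
\begin{equation}\label{jet}
E(\ba)=\prod_{i=1}^\ell\ \prod_{k=1}^{a_i}
\Big(k\hpsi_i-\sum_{j<i}a_jD_{ij}\Big)\ .
\end{equation}

\begin{Lemma}\label{tri}
For each $\bp\in P(d)$ of length $\ell>0$, there is a homogeneous
polynomial $R_\bp$ of degree $d$ satisfying Theorem \ref{rel}(i) for which
$$\epsilon_*E(p_1+1,\ldots,p_\ell+1)=R_\bp(\kappa_i)\ \in A^d(M^c_{g,n})$$
for all $g$ and $n$.
\end{Lemma}

\begin{proof}
Expand \eqref{jet}. Every monomial takes $p_i+1$ factors from the
$i^{th}$ inner product, and each of these has $i$ as an index. So
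$b_I-|I|=\sum_{i\in I}p_i$, which is positive. By Lemma \ref{push}, the
push-forward is a polynomial of degree $d$ in $\kappa_1,\kappa_2,\ldots$
with coefficients independent of $g$ and $n$. The unique term without
diagonals contributes $\prod_i(p_i+1)!\cdot\kappa_\bp$. The graph of any
other term has fewer than $\ell$ components.
\end{proof}

For example, since $D_{12}^2=-\hpsi_1D_{12}=-\hpsi_2D_{12}$,
$$E(2,2)=2\hpsi_1^2(\hpsi_2-2D_{12})(2\hpsi_2-2D_{12})
=4\hpsi_1^2\hpsi_2^2-20\hpsi_1^3D_{12}\ ,$$
with push-forward $4\kappa_1^2-20\kappa_2$.

\section{Relations via the Jacobian}

\subsection{Vanishing}
By Lemma \ref{tri}, Theorem \ref{rel} is implied by the following
vanishing, which holds before push-forward.

\begin{Theorem}\label{van}
If $|\ba|>2g-2+n$, then $E(\ba)=0\in A^*(M^c_{g,n|\ell})$.
\end{Theorem}

The geometric argument requires differentials with at least one allowed
pole. Let $B=M^c_{g,n|\ell}$ with $\ell>0$, and define a divisor on $U$ by
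$$\Sigma=y_1+\ldots+y_n\ \ \text{if } n>0\ ,\ \ \ \ \ \
\Sigma=z_\ell\ \ \text{if } n=0\ .$$

\begin{Proposition}\label{pole}
If $|\ba|>2g-2+\deg\Sigma$, then
$\e(\omega(\Sigma)|_{Z_\ba})=0\in A^*(B)$.
\end{Proposition}

For $n>0$, Proposition \ref{pole} is exactly Theorem \ref{van}. The proof
occupies Sections \ref{jac} - \ref{zero}. In Section \ref{unp}, the
auxiliary pole in the case $n=0$ is removed.

\subsection{Twisted differentials}\label{jac}
Let $J\rarr B$ be the relative Jacobian, parameterizing line bundles $L$
of degree 0 on every component of $C$. As the curves are of compact type,
$J$ is a principally polarized abelian scheme. Let
$$o:B\rarr J$$
be the zero section.

By \cite[Proposition 1.2]{VdG}, the Euler class of the Hodge bundle
vanishes in the rational Chow ring of the moduli of principally polarized
abelian varieties of dimension $h>0$. After pull-back, the Hodge bundle
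$\mathbb{E}$ of any family of genus $h$ curves of compact type satisfies
\begin{equation}\label{lam}
\lambda_h=\e(\mathbb{E})=0\ \ \ \text{for } h>0\ .
\end{equation}

We will twice use an elementary remark.
\begin{enumerate}
\item[$(*)$] On a connected nodal curve, a nonzero section of a line
bundle of multidegree 0 vanishes nowhere.
\end{enumerate}
Indeed, on each component the section vanishes either identically or
nowhere, and adjacent components must behave alike.

Fix a marking $y$ occurring in $\Sigma$. Let $\mathcal{L}$ be the
universal line bundle on $U\times_BJ$ trivialized along $y$. The
restriction of $\mathcal{L}$ over the zero section is then trivial.
By Serre duality and $(*)$,
$$H^1(C,\omega_C(\Sigma)\otimes L)=H^0(C,L^{-1}(-\Sigma))^*=0\ .$$
We therefore have vector bundles on $J$, compatible with base change,
$$V=\pi_*(\omega(\Sigma)\otimes\mathcal{L})\ ,\ \ \ \
F=(\omega(\Sigma)\otimes\mathcal{L})|_{Z_\ba}\ ,$$
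and a restriction map $V\rarr F$. Proposition \ref{pole} asserts
$o^*\e(F)=0$.

\subsection{Nodes}
Let $S\subset U$ be the locus of nodes of the fibers. The stack $S$ is
nonsingular and finite over $B$. Let
$$\iota:J_S=S\times_BJ\rarr J$$
be the projection. Let $Q$ be the restriction of
$\omega(\Sigma)\otimes\mathcal{L}$ to $J_S\subset U\times_BJ$.
Evaluation at the node is a map
$$\text{ev}:\iota^*V\rarr Q\ .$$

A node $q$ separates its fiber into two connected curves,
$$C=C'\cup_qC''\ ,\ \ \ \ y\in C'\ ,$$
which vary in families over $S$. Accordingly, $J_S=J'\times_SJ''$ is the
product of their Jacobians. Let $S_0\subset S$ be the open and closed
locus where $C''$ is disjoint from $\Sigma$. Over $S_0$, the genus $h$ of
$C''$ is {\em positive}: the degree of $\omega_{\log}$ on $C''$ is $2h-1$
and is non-negative by stability. Let
$$T=(J'\times_S 0)|_{S_0}\ \subset J_S$$
be the locus over $S_0$ where $L|_{C''}$ is trivial, with inclusion
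$\tau:T\rarr J_S$.

\begin{Lemma}\label{surj}
The map $\text{\em ev}$ is surjective away from $T$.
\end{Lemma}

\begin{proof}
Let $\Sigma'$ and $\Sigma''$ be the parts of $\Sigma$ on $C'$ and $C''$.
The subsheaf of sections of $\omega_C(\Sigma)\otimes L$ vanishing at $q$ is
$$\big(\omega_{C'}(\Sigma')\otimes L\big)\ \oplus\
\big(\omega_{C''}(\Sigma'')\otimes L\big)\ .$$
Evaluation at $q$ is surjective if $H^1$ of this subsheaf is zero. The
dual of $H^1$ is
$$H^0(C',L^{-1}(-\Sigma'))\ \oplus\ H^0(C'',L^{-1}(-\Sigma''))\ .$$
By $(*)$, the first summand vanishes since $y\in C'$, and the second
vanishes unless $\Sigma''$ is empty and $L|_{C''}$ is trivial.
\end{proof}

\subsection{Excision}
The hypothesis on $|\ba|$ enters only in the next step.

\begin{Lemma}\label{exc}
If $|\ba|>2g-2+\deg\Sigma$, there are classes $\alpha\in A_*(J)$,
$\beta\in A_*(J_S)$, and $\gamma\in A_*(T)$ for which
\begin{equation}\label{three}
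\e(F)=\e(V)\cdot\alpha+\iota_*\big(c_1(Q)\cdot\beta\big)
+\iota_*\tau_*\gamma\ \in A_*(J)\ .
\end{equation}
\end{Lemma}

\begin{proof}
Let $J^\circ=J\setminus\iota(T)$ and $J_S^\circ=\iota^{-1}(J^\circ)$.
Both are open since $\iota$ is finite. By the excision sequence, it
suffices to prove \eqref{three} on $J^\circ$ without the last term. We
restrict all bundles to these open sets.

By Lemma \ref{surj}, the kernel $K\subset\iota^*V$ of $\text{ev}$ is a
subbundle on $J_S^\circ$ with quotient $Q$. The map of total spaces
$K\rarr V$ is finite. Let $W\subset V$ be the union of its image with the
zero section of $V$.

The map $V\rarr F$ defines a section of the pull-back of $F$ to the total
space of $V$. We claim its zeros lie in $W$. Let
$$\eta\in H^0(C,\omega_C(\Sigma)\otimes L)$$
vanish on $Z_\ba$. Since $|\ba|$ exceeds the degree of the line bundle,
$\eta$ vanishes identically on some component of $C$. If $C$ is
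irreducible, then $\eta=0$. Otherwise the component contains a node, and
$\eta$ lies in the image of $K$.

The pull-back of $\e(F)$ thus vanishes on $V\setminus W$, so is pushed
forward from $W$. Since $J^\circ\sqcup K\rarr W$ is finite and
surjective, the pull-back of $\e(F)$ is the sum of the push-forwards to
$V$ of a class $\alpha$ on the zero section $J^\circ$ and a class on $K$.
By homotopy invariance, the class on $K$ is pulled back from some
$\beta\in A_*(J_S^\circ)$.

The first push-forward is the pull-back to $V$ of $\e(V)\cdot\alpha$.
As $K$ is the zero divisor in $\iota^*V$ of a section of the pull-back of
$Q$, the second is the pull-back to $V$ of $\iota_*(c_1(Q)\cdot\beta)$.
Pull-back from $J^\circ$ to $V$ is an isomorphism on Chow groups, so the
required equality follows.
\end{proof}

\subsection{Proof of Proposition \ref{pole}}\label{zero}
Let $o_S:S\rarr J_S$ be the zero section and $\nu:S\rarr B$ the
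projection. Both $o$ and its base change $o_S$ are regular embeddings of
codimension $g$, so
$$o^*\iota_*=\nu_*o_S^*\ .$$
Each of the three terms on the right side of \eqref{three} is annihilated
by $o^*$.
\begin{enumerate}
\item[$\bullet$] We have $o^*V=\pi_*\omega(\Sigma)$. If $g>0$, the Hodge
bundle is a subbundle, so $\e(o^*V)=0$ by \eqref{lam}. If $g=0$, the
residues at $y_1,\ldots,y_{n-1}$ show $o^*V$ is trivial of rank $n-1>0$,
and again $\e(o^*V)=0$. \vspace{5pt}

\item[$\bullet$] The line bundle $o_S^*Q=\omega|_S$ is trivialized by the
residue along the branch $C'$. Hence $o_S^*c_1(Q)=0$. \vspace{5pt}

\item[$\bullet$] The class $\tau_*\gamma$ lies over $S_0$, where $o_S$
factors through the zero section $o_T$ of $T$. The normal bundle of $T$
in $J'\times_SJ''$ is the pull-back of the Lie algebra of $J''$, which
is dual to the Hodge bundle of $C''$. On a component of $S_0$ where $C''$
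has genus $h$, the self-intersection formula gives
$$o_S^*\tau_*\gamma=o_T^*\tau^*\tau_*\gamma
=(-1)^h\lambda_h\cdot o_T^*\gamma\ .$$
Since $h>0$, the result is zero by \eqref{lam}.
\end{enumerate}
We conclude $o^*\e(F)=0$. \qed

\subsection{The unpointed case}\label{unp}
It remains to prove Theorem \ref{van} for $n=0$. We place the pole at an
additional light marking $w=z_{\ell+1}$ and integrate over $w$.

\begin{Lemma}\label{leib}
On $M^c_{g,0|\ell+1}$, let $Z=s_1+\ldots+s_m$ with each
$s_k\in\{z_1,\ldots,z_\ell\}$, and let $\Delta_k$ be the diagonal $w=s_k$.
For every line bundle $N$ on the universal curve,
$$\e(N(w)|_Z)=\e(N|_Z)+\sum_{k=1}^m\Delta_k\cdot\e(N|_{Z-s_k})\ .$$
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By \eqref{mult},
$$\e(N(w)|_Z)=\big(\e(N|_{s_1})+\Delta_1\big)\cdot
\e(N(w-s_1)|_{Z-s_1})\ .$$
Since $\oh(w-s_1)$ is trivial over $\Delta_1$, the summand containing
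$\Delta_1$ equals $\Delta_1\cdot\e(N|_{Z-s_1})$. In the other summand,
apply the inductive hypothesis to $N(-s_1)$ and $Z-s_1$. After
multiplication by $\e(N|_{s_1})$, the remaining terms of the formula
are obtained from \eqref{mult}.
\end{proof}

Let $\ba=(a_1,\ldots,a_\ell)$ satisfy $|\ba|>2g-1$, and let $\one_i$ be the
$i^{th}$ unit vector. Proposition \ref{pole} for $M^c_{g,0|\ell+1}$ and
Lemma \ref{leib} yield
$$0=\e(\omega(w)|_{Z_\ba})
=E(\ba)+\sum_{i=1}^\ell a_i\,D_{i,\ell+1}\,E(\ba-\one_i)\ ,$$
where terms with $a_i=0$ are omitted. By \eqref{jet}, the classes $E$ here
are pulled back from $M^c_{g,0|\ell}$. Under the map forgetting $w$, the
class $1$ pushes forward to $0$ and $D_{i,\ell+1}$ to $1$. Therefore
$$\sum_{i=1}^\ell a_i\,E(\ba-\one_i)=0\ \in A^*(M^c_{g,0|\ell})\ .$$
Given $\bb$ with $|\bb|>2g-2$, take $\ba=\bb+\one_1$ to obtain
$$(b_1+1)\,E(\bb)=-\sum_{i=2}^\ell b_i\,E(\bb+\one_1-\one_i)\ .$$
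Induction on $b_2+\ldots+b_\ell$ shows $E(\bb)=0$. Theorems \ref{van}
and \ref{rel} are now proven in all cases. \qed

\section{Rank analysis}

\subsection{Genus 0}
The following lower bound is part of \cite[Theorem 5]{kap1}.

\begin{Lemma}\label{indep}
For $d>0$, the classes $\kappa_\bp$ with $\bp\in P(d,n-2-d)$ are linearly
independent in $A^d(M^c_{0,n})$.
\end{Lemma}

\begin{proof}
Let $k=n-2-d$. We may assume $k>0$. Extend each $\bq\in P(d,k)$ by zeros
to a vector $(q_1,\ldots,q_k)$. Gluing $k$ curves in a chain defines a map
$$\xi_\bq:\prod_{j=1}^k\overline{M}_{0,q_j+3}\rarr\overline{M}_{0,n}\ ,$$
since $d+3k-2(k-1)=n$. The domain has dimension $d$, and
$\xi_\bq^*\kappa_i$ is the sum of the classes $\kappa_i$ of the factors
\cite{AC}.

The integral $\int\xi_\bq^*\kappa_\bp$ therefore vanishes unless the parts
of $\bp$ can be distributed among the factors with sums $q_1,\ldots,q_k$.
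In that case, either $\bp$ is longer than $\bq$ or $\bp=\bq$. For
$\bp=\bq$, the integral is positive because
$$\int_{\overline{M}_{0,q+3}}\kappa_q=
\int_{\overline{M}_{0,q+4}}\psi_{q+4}^{q+1}=1\ .$$
When $P(d,k)$ is ordered by length, the matrix of integrals is triangular
with nonzero diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $d$ be the degree of $f$. The case $d=0$ is trivial, so assume $d>0$.
Write $\ell(\bp)$ for the length of $\bp\in P(d)$. By Theorem
\ref{rel}(i), the polynomials
$$\{\ R_\bp\ |\ d+\ell(\bp)>n-2\ \}\ \cup\
\{\ x_\bp\ |\ d+\ell(\bp)\leq n-2\ \}$$
are obtained from the monomials by an invertible triangular
transformation, so form a basis in degree $d$. Write
$$f=\sum_{d+\ell(\bp)>n-2}c_\bp R_\bp\ +
\sum_{d+\ell(\bp)\leq n-2}c_\bp x_\bp\ .$$
By Theorem \ref{rel}(ii), the first sum vanishes in
$\kappa^*(M^c_{g,n-2g})$ for every $g$, since
$$2g-2+(n-2g)=n-2\ .$$
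Taking $g=0$ and using the hypothesis on $f$, we see the second sum
vanishes in $\kappa^*(M^c_{0,n})$. By Lemma \ref{indep}, all of its
coefficients are zero. So $f$ equals the first sum, and $f(\kappa_i)=0$
in $\kappa^*(M^c_{g,n-2g})$. \qed

\subsection{Further directions}
The proof shows that the $R_\bp$ with $d+\ell(\bp)>n-2$ are a basis of
the degree $d$ relations in $\kappa^*(M^c_{0,n})$.

Formula \eqref{jet} also defines $E(\ba)$ on Hassett's compactification
of $M^c_{g,n|\ell}$. For $|\ba|>2g-2+n$, Theorem \ref{van} implies the
class is supported on the curves with a non-separating node.

\begin{Question}
Is there a simple formula for $E(\ba)$ as the push-forward of a
tautological class from that boundary divisor?
\end{Question}

\end{document}
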